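# The complete set of invertible reflection matrices for the $U_q[spo(2n|2m)]$ vertex model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all invertible solutions of the graded reflection equation for the $U_q[spo(2n|2m)]$ vertex model and prove that the list is complete. The result holds for all $n,m\ge1$, every ordering of the bosonic and fermionic states compatible with conjugation, and every $q$ that is not a root of unity. The solutions are not assumed to be regular or even. Up to explicit symmetries there are three diagonal and nine non-diagonal families. Exactly one family mixes bosons with fermions, and it occurs for all $n$ and $m$.

*Keywords:* reflection equation, $K$-matrices, orthosymplectic superalgebras

## 1 Introduction

Integrable boundaries of a vertex model are described by solutions of the reflection equation [1]. After treating two related models [2], Lima-Santos [3] proposed a list of twelve classes of regular solutions for the $U_q[spo(2n|2m)]$ model. The list was found by the derivative method, without a proof of completeness.

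Complete classifications have since been obtained in type $A$: with spectral parameter in [4], and for graded equations of $GL$ type in [5]. For the non-graded orthogonal and symplectic models, large families are known from direct computation [6] and from quantum symmetric pairs [7, 8], and a classification of the sparse symmetric solutions is conjectured in [7]. In the orthosymplectic case, the literature covers rational solutions [9], families of even constant solutions [10], constant solutions in small dimensions [11], and classical analogues of the affine $K$-matrices [12]. We know of no completeness theorem for the trigonometric orthosymplectic model.

We prove such a theorem here. It shows that the list of [3] is incomplete, even among regular solutions. The missing solutions include triangular families, X-shaped families acting on bosons and fermions at once, and solutions that turn bosons into fermions when both $n$ and $m$ exceed one. We also prove the observation of [3] that matrices without zero entries require $n=1$ or $m=1$.

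Three tools come from earlier work: boundary crossing and boundary states [13], the rational Baxterization formula [14], and the deduction of the reflection equation from linear intertwining relations [15, 8]. Below, the families $\mathcal K_4,\mathcal K_5,\mathcal K_6,\mathcal K_8,\mathcal K_9$ are graded relatives of matrices in [6, 7]. The families $\mathcal K_1,\mathcal K_2$ resemble the triangular solutions of [4]. The family $\mathcal K_7$ extends the dense solutions of [3, 6], which are of generalized $q$-Onsager type [16].

Section 2 introduces the model and the relations obeyed by every solution. Section 3 treats diagonal solutions. Section 4 lists the non-diagonal ones and states the theorem. Section 5 proves completeness, and Section 6 proves that all listed matrices are solutions. Section 7 contains concluding remarks, and Appendix A supplies the steps special to $U_q[spo(2|2)]$.

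## 2 The $U_q[spo(2n|2m)]$ vertex model

Let $r=n+m$, $N=2r$ and $a'=N+1-a$. The space $V$ has basis $v_1,\dots,v_N$ and matrix units $E_{ab}$. We call $\{a,a'\}$ a *class*. There are $n$ bosonic classes, with parity $|a|=0$, and $m$ fermionic ones, with $|a|=1$, in any order. Put $\lambda=q-q^{-1}$, and let $q_a=q$ for bosons and $q_a=-q^{-1}$ for fermions. Define
$$\chi_{aa}=q_a,\qquad \chi_{aa'}=q_a^{-1},\qquad \chi_{ab}=(-1)^{|a||b|}\ \text{ otherwise},\tag{1}$$
and, for $1\le a\le r$,
$$t_r=-q,\quad t_{a-1}=q_a^2t_a,\quad w_a=w_{a'}^{-1}=q_at_a,\quad \zeta=-qt_0=q^{2n-2m+2}.\tag{2}$$
Choose $u_a$ with $u_a^2=w_a$ and $u_au_{a'}=1$. The symbol $\eta$ denotes either square root of $\zeta$, and $[\,\cdot\,]$ is $1$ for a true statement and $0$ otherwise.

After composition with the graded permutation, division by a scalar and a rescaling of the basis, the $R$-matrix [17, 18] is the ordinary matrix
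$$\check R(x)^{ab}_{cd}=\chi_{ab}\delta_{ad}\delta_{bc}+f_{ab}(x)\delta_{ac}\delta_{bd}-f_{ad}(x/\zeta)\frac{u_a}{u_d}\delta_{ab'}\delta_{cd'},\qquad f_{ab}(x)=\frac{\lambda x^{[a\le b]}}{1-x}.\tag{3}$$
In [3] the first $m$ classes are the fermionic ones. Here we follow the text and the value of $\zeta$ in that paper, whose displayed grading has the labels $0$ and $1$ interchanged.

The matrix (3) is symmetric and $\check R(x)\check R(1/x)$ is scalar. It intertwines the quantum superalgebra and satisfies the Yang–Baxter equation [17, 18]. With $u=\sum_a u_av_a\otimes v_{a'}$, formula (3) gives the crossing relation
$$\check R_{12}(x)(v\otimes u)=\check R_{23}(\zeta/x)(u\otimes v),\qquad v\in V.\tag{4}$$

The graded reflection equation is $\Delta=0$, where $K_1=K\otimes1$ and
$$\Delta=S(x;1/y)K_1(y)-K_1(y)S(x;y),\qquad S(x;y)=\check R(xy)K_1(x)\check R(x/y).\tag{5}$$
The entries of $K$ are complex functions, and $k_a=K_{aa}$. Until Section 5.4 they are rational. Unless stated otherwise, $\det K\not\equiv0$.

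### 2.1 Symmetries and components

We call two solutions *equivalent* if they are related by the following operations, each of which preserves (5).

* Multiplication by a scalar function, transposition, and conjugation by the *torus* of diagonal matrices $g$ with $g_ag_{a'}=1$.
* *Reversal*: multiply $K_{ab}$ by $x^{[a\le r]+[b\le r]-1}$ and move the indices $r+1,\dots,N$ to the front. This gives the model whose classes are in the opposite order, with $t_a$ replaced by $\zeta/t_{r-a}$.
* The *flip* $r\leftrightarrow r'$ if the class $r$ is fermionic, and its conjugate by reversal if the class $1$ is fermionic.

Put $\hat K=K_1u$, so that $\hat K_{ab}=K_{ab'}/u_b$. This entry has torus weight $\varepsilon_a+\varepsilon_b$, where $\varepsilon_{a'}=-\varepsilon_a$. The part of $K$ on which a linear function of the weights is extremal is a limit of equivalent solutions. It is therefore a solution, possibly singular. We call it a *face* of $K$.

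Given *heights* $\frac12\ge h_1\ge\dots\ge h_N$ with $h_{a'}=-h_a$, equation (5) is also preserved by
$$K\to x^hKx^h,\qquad \check R(x)\to(1\otimes x^h)\check R(x)(x^{-h}\otimes1).$$
In this gauge $\check R$ is finite and invertible at $0$ and $\infty$. We write $\check R_0$ for its value at $0$ and $K_0$ for the lowest coefficient of $K$. If all the inequalities are strict, then $\check R_0(v_a\otimes v_b)=\chi_{ab}v_b\otimes v_a$.

Write $X=K(x)$, $Y=K(y)$, $f^\pm=f(xy^{\pm1})$ and $g^\pm=f(xy^{\pm1}/\zeta)$. The entries $S_{bd}$ of $S$ in the second space are the matrices
$$\begin{aligned}(S_{bd})_{ac}={}&\delta_{ac}\chi_{ab}\chi_{ad}X_{bd}+\delta_{ad}\chi_{ab}f^-_{cd}X_{bc}+\delta_{bc}\chi_{cd}f^+_{ab}X_{ad}+\delta_{bd}f^+_{ab}f^-_{cd}X_{ac}\\&-\frac{\delta_{cd'}}{u_d}\big(\chi_{ab}g^-_{a'd}\hat X_{ba}+f^+_{ab}g^-_{b'd}\hat X_{ab}\big)-\frac{\delta_{ab'}}{u_b}\Big(\chi_{cd}g^+_{b'c}\frac{X_{c'd}}{u_c}+f^-_{cd}g^+_{b'd}\frac{X_{d'c}}{u_d}\Big)\\&+\frac{\delta_{ab'}\delta_{cd'}}{u_bu_d}\sum_eg^+_{b'e'}g^-_{ed}w_eX_{ee}.\end{aligned}\tag{6}$$
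By (4), equation (5) is equivalent to the following identity in $V^{\otimes4}$:
$$\check R_{12}(x/y)\check R_{23}(\zeta/xy)\,\hat X\otimes\hat Y=\check R_{34}(x/y)\check R_{23}(\zeta/xy)\,\hat Y\otimes\hat X.\tag{7}$$

### 2.2 Relations obeyed by every solution

Let $C_b=\mathrm{diag}_a(\chi_{ab})$.

**Lemma 1.** *Every solution is unitary, meaning that $K(x)K(1/x)$ is scalar. It also satisfies the crossing relation $\check R(x^2/\zeta)\hat K(x)=\rho(x)\hat K(\zeta/x)$ for a scalar function $\rho$.*

*Proof.* Put $U=K(x)K(1/x)$ and $U'=K(1/x)K(x)$. The residue of (5) at $xy=1$ shows that $\check R(x^2)U_1-U'_1\check R(x^2)$ has rank at most two. (It vanishes outright unless $\zeta=1$.) Subtract the scalar $U_{11}$ from $U$ and $U'$.

If the results are not both zero, pass to strict heights and take their joint leading coefficients $A,A'$, with $A_{11}=0$. The block matrix $(\delta_{bd}A-A'_{bd}C_b^{-1}C_d)_{b,d}$ has rank at most $2<N$. Hence $A'$ is diagonal and some diagonal block vanishes. Then $A$ is scalar and all blocks vanish, so $A=A'=0$, a contradiction. This proves unitarity. The residue at $xy=\zeta$ now gives crossing. ∎

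Call $(\varphi,\psi)$ a *crossing pair* if, for $y=\zeta/x$,
$$\rho\,\varphi(y)=\psi(x)+\frac{\lambda x}{y-x}\varphi(x),\qquad\rho\,\psi(y)=\varphi(x)+\frac{\lambda y}{y-x}\psi(x).\tag{8}$$
The crossing relation says exactly that the following are crossing pairs:
$$\begin{gathered}(\hat K_{ab},\chi_{ab}\hat K_{ba})\quad(a\le b,\ a\ne b'),\qquad\big(t_a(k_{a+1}-k_a),\,k_{(a+1)'}-k_{a'}\big)\quad(1\le a<r),\\(H,qH)\quad\text{for }H=k_{r'}-k_r\text{ and }H=xk_1-k_{1'}/x.\end{gathered}\tag{9}$$
To obtain the last two kinds, eliminate the partial sums $\sum_{d\le a}k_{d'}/w_d$ from the components $(a,a')$, using $\lambda w_a=t_{a-1}-t_a$ for $a\le r$. We call them the *jump* at $a$ and the *end conditions*. Eliminating $\rho$ from (8), the ratio $\varrho=\psi/\varphi$ of a nonzero pair satisfies
$$\varrho(x)\varrho(y)-1=\lambda\,\frac{y\varrho(x)-x\varrho(y)}{y-x}\qquad(xy=\zeta).\tag{10}$$

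We say that $a$ has a *loop* if $H_a=\hat K_{aa}\neq0$. Indices $a,b$ in different classes are joined by an *edge* if $\hat K_{ab}\ne0$. By (8) this relation is symmetric. The *blocks* of $K$ are the index sets of its finest block-diagonal decomposition. A block with one element is a *single*. If $A$ is a block then so is $A'$, and we call $A\cup A'$ an *orbit*.

**Lemma 2.** *Take strict heights. If a nonzero entry $K_{bd}$ of a possibly singular solution has the lowest order at $x=0$ in its row and in its column, then $K$ commutes with $C_bC_d$.*

*Proof.* With $P$ the ordinary permutation, $S=(\check R(xy)P)X_2(P\check R(x/y))$. So (5) takes the form $\mathcal UX_2=X_2\mathcal L$, where $\mathcal U\to\mathrm{diag}_b(C_b^{-1}YC_b)$ and $\mathcal L\to\mathrm{diag}_d(C_dYC_d^{-1})$ as $x\to0$. Take the lowest order of the entry $(b,d)$. ∎

Apply this to the lowest entry of a block. The eigenvalues of $C_bC_d$ leave three possibilities:

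* $d=b$, and the block is a single;
* $d\ne b,b'$, and the block is $\{b,d\}$ with $|b|=|d|$;
* $d=b'$, and the block $Z$ satisfies $Z=Z'$.

In the last case normalize the lowest loop of $Z$ to order $0$. Varying the heights shows that $K|_Z$ is regular at $0$, and that $\kappa=K(0)|_Z$ satisfies $\kappa_{ac}=0$ for $a>c'$. We write $\kappa_a=\kappa_{aa'}$.

**Lemma 3.** *Let $a<b$ lie in different classes, and put $(\varphi,\psi)=(\hat K_{ab},\chi_{ab}\hat K_{ba})$.*

*(i) If $\varphi\ne0$, then for some $\tau\in\mathbb P^1$*
$$\varrho=-\frac1{q_a}\,\frac{1+\tilde\tau x}{1+\tau/x},\qquad\tilde\tau=q_a^2\tau/\zeta.\tag{11}$$
*The monomial values are $-1/q_a$, $-q_ax^2/\zeta$ and $x/\eta$.*

*(ii) If $H_a\ne0$, then $(\zeta-q_a^2x^2)\varphi/H_a$ is a polynomial of degree at most one.*

*(iii) If $|a|=|b|$, then $H_a,H_b$ are linearly dependent. If $|a|\ne|b|$, then $\varphi\ne0$ exactly when $H_aH_b\ne0$. In that case $\varrho=x/\eta$ and $H_c=n_c(\eta+q_cx)\varphi$ for $c=a,b$, with constants satisfying $\lambda\zeta n_an_b=1$.*

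*(iv) Two neighbours of an index that lie in different classes are joined. An index without a loop has at most one neighbour, which has the same parity.*

*Proof.* The components $(abba)$ and $(baab)$ of (7) give, for $p=q_b$ and $p=q_a$,
$$(y-x)\big(xy/\zeta-\varrho(x)\varrho(y)\big)+(1/p-pxy/\zeta)\big(x\varrho(y)-y\varrho(x)\big)=0.$$
This says that $(\varrho+px^2/\zeta):x(\varrho+1/p)$ is constant, which is (i). For $q_a\ne q_b$ the two equations force $\varrho=x/\eta$.

The component $(aaab)$, normalized by $H_a=1$, and the component $(abab)$ are
$$\begin{gathered}x(\zeta-q_a^2y^2)\varphi(y)=x(\zeta-q_a^2xy)\varphi(x)-q_a\zeta(y-x)\psi(x),\\(q_a-q_b)(y-x)\psi(x)\varphi(y)=\chi_{ab}\lambda x\big(H_a(y)H_b(x)-H_a(x)H_b(y)\big).\end{gathered}$$
If $\varphi=0$, the component $(aabb)$ then gives $(q_a-q_b)H_aH_b=0$. These equations and their transposes prove (ii) and (iii).

Suppose $c$ is joined to $a$ and $b$, which are not joined. The component $(ccab)$ writes $(q_c\pm1+f^-_{cc})/f^-_{ab}$ as a function of $x$ times a function of $y$, which is impossible. Finally, if $c$ has no loop, the edges at $c$ form a face. Lemma 2, applied to the lowest entry of this face, gives the last claim. ∎

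We shall use the notation
$$G=x-\frac1x,\qquad\Lambda_0=\frac\alpha x+\beta,\qquad\Lambda_1=\alpha x+\beta,\qquad\Lambda_{e+2}=x^2\Lambda_e,\qquad F_c=\frac{x(x+c)}{1+cx},\tag{12}$$
where $F_0=x^2$ and $F_\infty=1$. Let $L_e$ be the set of combinations of $x^{e-1},x^e,x^{e+1}$ that take the values $\beta\pm\alpha$ at $x=\pm1$. Then $L_{e-1}\cap L_e=\{\Lambda_e\}$. Put also $K^{[b]}_{ac}=x^{[a<b]+[c<b]}K_{ac}$.

**Lemma 4.** *(i) Nonzero off-diagonal entries in different orbits satisfy $K_{ad}/K_{bc}\propto x^{[a>b]+[d>c]-1}$.*

*(ii) Outside the orbit of $b$, the matrices $K^{[b]}(x)$ commute. If $b$ is a single, then on these indices $K^{[b]}=k_bF_A$ for a constant matrix $A$, which may have the eigenvalue $\infty$.*

*(iii) Let $\{a<d\}$ be a block. Then $K$ can be normalized so that*
$$K_{ad}=\mu G,\qquad K_{da}=\nu G,\qquad k_a=\Lambda_0,\qquad k_d=\Lambda_1.$$
*For $b$ outside its orbit, $k_b$ lies in $L_{-1}$, $L_0$ or $L_1$ according as $b<a$, $a<b<d$ or $b>d$.*

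*Proof.* For $a,d$ in one orbit and $b,c$ in another, (5) gives
$$f^-_{ab}X_{ad}Y_{bc}-f^-_{cd}Y_{ad}X_{bc}+\delta_{ad}\sum_eX_{be}f^+_{ea}Y_{ec}-\delta_{bc}\sum_eY_{ae}f^+_{eb}X_{ed}=0.\tag{13}$$
This contains (i). The equation $\Delta_{bb}=0$ gives the commutativity. For a single $b$, with $X,Y$ now standing for $K^{[b]}/k_b$, equation (13) reads
$$(yX-xY)(1-xy)=(y-x)(YX-xy).$$
Fixing a generic $y$ expresses $X$ as a Möbius function of the constant matrix $Y$, which takes $F_c(y)$ to $F_c(x)$. This proves (ii) and defines $F_A$ when $\infty$ is an eigenvalue.

For (iii), an index $b$ outside the orbit exists because both parities occur. Passing to $K^{[b]}$ and ordering the indices cyclically from $b$, we may assume $b<a$. By commutativity the block is $G(\phi(x)+M)$, with $\phi$ scalar and $M$ constant and traceless. With $\Phi=xk_b/G$, equation (13) gives
$$(\Phi(y)-\Phi(x))(1-xy)=(y-x)(\phi(x)+\phi(y)).$$
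Solving at two values of $y$ shows that $(x^2-1)\Phi$ is a polynomial of degree at most two. Setting $y\to x$ gives $2\phi=(1-x^2)\Phi'$. Hence $k_a=\Lambda_0+\gamma x$ and $k_d=\Lambda_1+\gamma/x$, and both agree with $k_b$ at $\pm1$. By Lemma 2 no diagonal entry is lowest in the block, so $\gamma=0$. ∎

There is a converse to (iii). If $b$ is a single, $\mu\nu\ne0$ and unitarity holds, then these formulas satisfy (13). Indeed, for $b<a$ the determinant of $K-k_b$ on the block is a constant multiple of $G^2k_b$. Hence $(x^2-1)k_b(K-k_b)^{-1}$ has the form $1+xA$, which means $K=k_bF_A$.

We also record the growth of $F_A$. At $x=0$ it is $O(x)$ if $\infty$ is not an eigenvalue of $A$, and it has order at most one unless it is scalar. At $x=\infty$ it is $O(x)$ if $0$ is not an eigenvalue, and $O(x^2)$ if $0$ is a simple eigenvalue.

## 3 Diagonal $K$-matrix solutions

Every diagonal solution is equivalent to one of the following, where $1_k$ is the identity matrix of size $k$:
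$$\begin{aligned}\mathcal D_1&=\mathrm{diag}(\Lambda_01_r,\ \Lambda_11_r),\\\mathcal D_2&=\mathrm{diag}(\Lambda_01_\ell,\ \Lambda_11_{N-2\ell},\ \Lambda_21_\ell),&&\beta=-t_\ell\alpha/\eta,\quad1\le\ell<r,\\\mathcal D_3&=\mathrm{diag}(1_{r-1},\ F_c,\ F_{\bar c},\ x^21_{r-1}),&&c\bar c=1/(q^2\zeta),\quad r\text{ fermionic}.\end{aligned}\tag{14}$$

To prove this, first insert
$$\varrho=-\frac{\bar cx}{t}\,\frac{1+cx}{1+\bar cx}\tag{15}$$
into (10). The coefficient of $x+y$ gives $c\bar c=t^2/\zeta$. The constant term then gives $c=\bar c$ or $t\in\{q,-1/q\}$. Since $t_{r-1}$ is $-q^3$ for bosonic $r$ and $-1/q$ for fermionic $r$, a jump of this form at $r-1$ with $c\ne\bar c$ forces $r$ to be fermionic.

Now let $r\ge3$; the case $r=2$ is in Appendix A. Put $k_{a+N}=x^2k_a$. By Lemma 4(ii), $k_b/k_a$ is some $F_c$ whenever $a<b<a+N$ and the classes differ. Along such indices the order of $k_a$ at $0$ does not decrease, equal orders mean equal entries, and the increase over a period is two. By (8), the two members of a jump vanish together.

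A nonzero jump at $\ell$ with $1<\ell<r-1$ therefore uses up the whole increase, and (15) gives $\mathcal D_2$. Otherwise we normalize $k_2=\dots=k_{r-1}=1$, and $k_{2'}$ has order $0$, $1$ or $2$.

* *Order one.* The matrix is $\mathcal D_1$, possibly with the entries exchanged at one or both ends. An exchange of $k_r$ and $k_{r'}$ gives a jump of ratio $-1/t_{r-1}$. The end condition forces this ratio to be $q$, so the exchange is a flip. The other end follows by reversal.
* *Order two.* The matrix has the shape of $\mathcal D_3$. Either the jump at $r-1$ vanishes, or (15) applies. We get $\mathcal D_2$, $\mathcal D_3$, or $\{c,\bar c\}=\{0,\infty\}$, which is $\mathcal D_1$ up to a flip.
* *Order zero.* This is the reversal of the previous case.

## 4 Non-diagonal $K$-matrix solutions

For $a<b$ in different classes of the same parity, put
$$M_{ab}(\varrho)=E_{ab'}+\chi_{ab}\,\varrho\,\frac{u_a}{u_b}E_{ba'}.\tag{16}$$
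This is an edge with ratio $\varrho$. Parameters are free unless a condition is stated.

### 4.1 Triangular $K$-matrices

These matrices become triangular after a reordering of the basis. In $\mathcal K_1$ and $\mathcal K_2$, different summands must involve different classes.

**Solution $\mathcal K_1$.**
$$K=\mathcal D_1+G\Big(\sum\mu_aE_{aa'}+\sum\mu_{ab}M_{ab}(q)\Big).$$
The first sum is over some bosonic indices, the second over some fermionic couples $a<b$. The intervals $[a,a]$ and $[a,b]$ that occur are pairwise disjoint. None contains both $r$ and $r'$ unless $\alpha=0$.

**Solution $\mathcal K_2$.**
$$K=\mathcal D_2+G\sum\mu_{ab}M_{ab}(x/\eta).$$
Each interval $[a,b]$ has exactly one endpoint in $(\ell,N-\ell]$. Any two intervals cross, that is, they can be named so that $a<\tilde a<b<\tilde b$.

**Solution $\mathcal K_3$.** Let $D=\mathcal D_2$, or let $D=\mathcal D_3$ and $\ell=r-1$. Take $j=\ell+1$ and $i\le\ell$ with $|i|=|j|$. Then
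$$K=UDU^{-1},\qquad U=\big(1+\mu M_{ij'}(-1/t_\ell)\big)\big(1+\nu M_{ij}(-1/t_\ell)\big).$$
For $D=\mathcal D_3$ we include two variants, which may be combined. If $i=r-1$, the first factor of $U$ may be transposed. One may also let $c\to\infty$ with $\mu/c$ fixed. The limit exists because the two factors commute and $[M_{ij'},\mathcal D_3]=O(1/c)$.

### 4.2 $K$-matrices with blocks of size two

For $\mathcal K_4$ and $\mathcal K_5$ put
$$\alpha=c-\frac1c,\qquad\beta=d-\frac1d,\qquad I_c=cx+\beta-\frac1{cx},\qquad O_d=dx+\alpha-\frac1{dx}.$$

**Solution $\mathcal K_4$.** Take $p\in\{q,-1/q\}$ and $0\le\ell<s\le r$. Assume that the indices $a\in(\ell,s]$ with $q_a\ne p$ can be grouped into couples $(a,a+1)$. Then
$$\begin{gathered}K=\mathrm{diag}\big(x^{-1}O_d1_\ell,\ \Lambda_01_{s-\ell},\ I_c1_{N-2s},\ \Lambda_11_{s-\ell},\ xO_d1_\ell\big)+G(M+M^T),\\M=\sum_{\ell<a\le s,\ q_a=p}E_{aa'}+\sum_{\text{couples}}M_{a,a+1}(p),\qquad c^2=\frac1{pt_s},\qquad d^2=\frac{t_\ell}{p\zeta}.\end{gathered}$$
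For $p=q$ there are further members:

* $c$ is free if $s=r$. It is also free if $s=r-1$, the class $r$ is fermionic, and $k_{r'}$ is replaced by $I_{-1/c}$.
* $d$ is free if $\ell=0$. It is also free if $\ell=1$, the class $1$ is fermionic, and $k_{1'}$ is replaced by $xO_{-1/d}$.

For example, $\ell=0$, $s=1$, $p=-1/q$ gives the solution $\mathcal P_1$ of [3].

**Solution $\mathcal K_5$.** Let $1\le\ell\le r/2$, with $|a|=|r+1-a|$ for $a\le\ell$, and let $cd=\eta/t_\ell$. With $M=\sum_{a\le\ell}M_{a,r+a}(x/\eta)$,
$$K=\mathrm{diag}\big(\Lambda_01_\ell,\ I_c1_{r-2\ell},\ \Lambda_11_{2\ell},\ xO_d1_{r-2\ell},\ \Lambda_21_\ell\big)+G(M+M^T).$$

**Solution $\mathcal K_6$.** Let the classes $1$ and $r$ be fermionic. Put $P_1=1+\tau/x$, $P_2=1+\tilde\tau x$, $\tilde\tau=\tau/(q^2\zeta)$ and $M=M_{1r'}(qP_2/P_1)$. With $\mu\nu=-\tilde\tau\alpha\beta$,
$$K=P_1P_2\mathcal D_1+GP_1\big(\alpha E_{rr}-\tilde\tau\beta E_{11}+\mu M+\nu M^T\big)+GP_2\big(\tau\beta E_{1'1'}-\alpha E_{r'r'}\big).$$

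### 4.3 $K$-matrices with a large block

Let $Z$ be the union of the classes $\ell+1,\dots,s$, where $s-\ell\ge2$. The remaining solutions have the form
$$K=\mathrm{diag}\big(1_\ell,\ x(x+A)(1+xA)^{-1},\ x^21_\ell\big).\tag{17}$$
On the indices between $s$ and $s'$, the constant matrix $A$ is a scalar $c$ with $c^2=t_\ell t_s/\zeta$. We now give $A$ on $Z$.

**Solution $\mathcal K_7$.** Let $\epsilon=\pm1$ and assume that $(-1)^{|a|}=\epsilon$ for all classes of $Z$, with at most one exception. Put $\theta_a=1/(1+\epsilon q_a)$ and
$$\xi_s^2=-\frac c{w_s\theta_s},\qquad\xi_a^2=\frac{q_{a+1}^{-1}-\epsilon}{q_a-\epsilon}\,\xi_{a+1}^2\quad(\ell<a<s),\qquad\xi_{a'}=\epsilon^{|a|}u_a\xi_a\quad(\ell<a\le s).$$
With $\gamma=c-(1-\theta_s)\xi_s^2$,
$$A_{ab}=\xi_a\xi_b\big([a<b']+\theta_a\delta_{ab'}\big)+\gamma\,\delta_{ab}[a\le r].$$

**Solutions $\mathcal K_8$ and $\mathcal K_9$.** Here $Z$ consists of two classes $i=s-1$ and $j=s$ of the same parity. Use the basis $v_i,v_j,v_{j'},\iota v_{i'}$, where $\iota=-\chi_{ij}q_iu_j/u_i=\pm1$. Let
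$$W=\begin{pmatrix}\sigma&\varkappa\\\varkappa&0\end{pmatrix},\qquad\varkappa^2=\frac{t_\ell}{q_i\zeta}.$$
Then
$$\mathcal K_8:\ A=\begin{pmatrix}c-W^2/c&W\\W&0\end{pmatrix},\qquad\qquad\mathcal K_9:\ A=\begin{pmatrix}\tau W&W\\W&0\end{pmatrix}.$$
The family $\mathcal K_9$ requires $s=r$ and both classes fermionic.

### 4.4 The classification

**Theorem.** *Let $n,m\ge1$, let the classes be in any order, and let $q$ not be a root of unity. The matrices $\mathcal D_1,\mathcal D_2,\mathcal D_3$ and $\mathcal K_1,\dots,\mathcal K_9$ solve the graded reflection equation (5). Every meromorphic solution with $\det K\not\equiv0$ is equivalent to one of them.*

Regular solutions are invertible, so the theorem covers the problem posed in [3].

**Corollary.** *Invertible solutions that mix bosons with fermions exist for all $n,m$. Up to equivalence, they are exactly the matrices $\mathcal K_7$ whose block contains both parities. An invertible solution with no vanishing off-diagonal entry exists if and only if $n=1$ or $m=1$.*

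Indeed, all other families are even, and there are always two adjacent classes of opposite parity. A solution without zeros has a single block containing both parities, so it is $\mathcal K_7$ with $\ell=0$ and $s=r$. Conversely, in that matrix the off-diagonal entries with $a\le b'$ are nonzero because $A_{ab}\ne0$, and the others are nonzero by (8).

## 5 Completeness of the list

### 5.1 All blocks have size at most two

Let $K$ be non-diagonal. An orbit that does not consist of singles is either a block $\{a,a'\}$ or a *double orbit*
$$\{i,\tilde\jmath\}\cup\{\tilde\jmath',i'\},\qquad i<j\le r,\quad\tilde\jmath\in\{j,j'\}.$$
A double orbit carries one or two edges. Their components $\varphi$ lie in the first block and their components $\psi$ in the second.

Suppose first that, after normalization, every off-diagonal entry is a multiple of some $x^eG$. By Lemma 4, this can fail only if $K$ has one double orbit and all other blocks are singles. Call $e$ the *level* of the block.

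By Lemma 4(iii), a block of level $e$ has diagonal $(\Lambda_e,\Lambda_{e+1})$. It forces $k_b$ into $L_{e-1}$, $L_e$ or $L_{e+1}$ for $b$ in another orbit lying before, between or after its indices. Comparing values at $\pm1$ shows that $\alpha,\beta$ are the same for all blocks.

Unitarity says that $\omega=\mu\nu$ is the same for all blocks of size two. It also says that the two extreme coefficients of a single in $L_e$ have product $-\omega$. In particular, a single equals some $\Lambda_e$ exactly when $\omega=0$.

By (8) and Lemma 3(i), after multiplying $K$ by a power of $x$ we are in one of two cases.

* **Type I:** $\rho\,G(y)/G(x)=p+\lambda x/(y-x)$, with $p\in\{q,-1/q\}$. Loops have level $0$ and $q_a=p$. Double orbits have $q_i=-1/p$. They have levels $(0,0)$ with $\varrho=p$, or levels $(-1,1)$ with $\varrho=x^2/(p\zeta)$.
* **Type II:** $\rho\,G(y)/G(x)=x/\eta+\lambda x/(y-x)$. There are no loops, and double orbits have levels $(0,1)$ with $\varrho=x/\eta$.

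These four functions have different sets of zeros in $\mathbb C^\times$, so the cases cannot be mixed.

**The case $\omega=0$.** Each orbit carries at most one loop or edge, so the diagonal part $D$ is a face. Its entries are among the $\Lambda_e$. By Section 3 and (9), after flips $D=\mathcal D_1$ and we have Type I with $p=q$, or $D=\mathcal D_2$ and we have Type II.

In Type I, levels $(0,0)$ with $\tilde\jmath=j$ require $\Lambda_0=\Lambda_1$, that is, $\alpha=0$. Levels $(-1,1)$ require $\beta=0$, and reversal exchanges these two situations. We may thus assume that all levels are $0$. Lemma 4(i) then says that the intervals are disjoint, which gives $\mathcal K_1$. In Type II we have $i\le\ell<j$, and Lemma 4(i) says that the intervals cross. This gives $\mathcal K_2$.

**The case $\omega\ne0$.** Normalize $\omega=1$, and use the torus to make $K$ symmetric. By Lemma 4(i), two blocks of size two from different orbits are either nested and of equal level, or lie one after the other with the level rising by one. For an edge $a<b$ with $\varrho=\varrho_0x^e$, equality of $\omega$ in its two blocks gives
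$$\varrho_0^2\,w_a/w_b=1.\tag{18}$$
A single in $L_0$ is $I_c$ or $I_{-1/c}$. A single in $L_{\pm1}$ is $x^{\pm1}O_d$ or $x^{\pm1}O_{-1/d}$. Singles from different classes that lie in the same $L_e$ are equal, because their ratio is some $F_c$ of order zero.

Consider Type I. Suppose a double orbit has levels $(0,0)$ with $\tilde\jmath=j$, or levels $(-1,1)$ with $\tilde\jmath=j'$. A single between $j$ and $j'$ would lie in $L_{-1}\cap L_1$ and force $\omega=0$. A block meeting that range would violate the rule on levels. So $j=r$. By reversal, levels $(-1,1)$ force $i=1$.

Relabel such orbits as a flip would. This preserves the relations between different orbits, and afterwards all blocks have level $0$ and join the two halves of the index set. They are nested, and a single between two of their indices in the same half would be $\Lambda_0$ or $\Lambda_1$. Hence these blocks fill an interval $(\ell,s]$ of classes, and always $j=i+1$. For an orbit relabelled at $r$, equation (18) gives $w_r^2=1$. So the relabelling was a genuine flip, and the same holds at the other end.

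If $s<r$, put $k_{s+1}=I_c$. If $k_{(s+1)'}=I_c$, the jump at $s$ is $(t_scG,G/c)$, so $pt_sc^2=1$. Otherwise $s=r-1$, $k_{r'}=I_{-1/c}$, and the jump is $(t_scG,-cG)$. Then $pt_{r-1}=-1$, so $p=q$ and $r$ is fermionic. If $s=r$, the end condition gives $p=q$ or $\alpha=0$. Reversal gives the conditions on $d$, and we obtain $\mathcal K_4$.

In Type II, a single $b\le r$ outside the range $(i,j)$ of some double orbit would be $\Lambda_0$ or $\Lambda_1$. The rule on levels then shows that the double orbits are $(i,j)=(a,r+1-a)$ for $a\le\ell$, with $\tilde\jmath=j$ except possibly for $a=1$. In the exceptional case (18) gives $w_r^2=1$, and a flip removes it. The jump at $\ell$ is $(t_\ell cG,xG/d)$, so $cd=\eta/t_\ell$. If $r=2\ell$, the jump gives instead $\beta=-t_\ell\alpha/\eta$ with $t_\ell^2=\zeta$, which can be written in the same way. This is $\mathcal K_5$.

**One double orbit with non-monomial ratio.** By (11) and Lemma 4(iii), the two blocks are $P_1=1+\tau/x$ and $P_2=1+\tilde\tau x$ times blocks of the standard form. Here $\tau\ne0,\infty$ and $\tau\tilde\tau\ne1$, so $P_1,P_2$ are coprime.

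Every single is then divisible by $P_1P_2$. The degree bounds and the values at $\pm1$ in Lemma 4(iii) give $k_b=P_1P_2\Lambda_0$ for $b\le r$ and $k_b=P_1P_2\Lambda_1$ for $b>r$, for suitable $\alpha,\beta$. They also give $\alpha=0$ if $j<r$, and $\beta=0$ if $i>1$. The values at $\pm1$ now fix
$$\begin{aligned}k_i&=P_1(P_2\Lambda_0-\tilde\tau\beta G),&k_{\tilde\jmath}&=P_1(P_2\Lambda_0+\alpha G),\\k_{\tilde\jmath'}&=P_2(P_1\Lambda_1-\alpha G),&k_{i'}&=P_2(P_1\Lambda_1+\tau\beta G).\end{aligned}$$
Unitarity gives $\mu\nu=-\tilde\tau\alpha\beta$. After reversal we may assume $\alpha\ne0$, so $j=r$. The jump at $r-1$ has the form (15) with $\{c,\bar c\}=\{\tilde\tau,1/\tau\}$, so $r$ is fermionic. Up to a flip we get $\mathcal K_6$ if $\beta\ne0$, and $\mathcal K_3$ with one edge if $\beta=0$.

### 5.2 A large block in which a loop is missing

Let $Z=Z'$ be a block with at least two classes. If an index $a$ without a loop has a neighbour $c$, then row $a$ is supported on $\{a,c'\}$ by Lemma 3(iv). By unitarity so is row $c'$. Thus:

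$(*)$ *$c'$ has no loop, and no neighbour other than $a'$.*

If $c$ had no loop either, these two classes would split into blocks of size two. So every edge in $Z$ has a loop at one of its ends. By Lemma 3(ii) and its transpose, the ratio of the edge to that loop is not a monomial. By Lemma 4(i), **all other blocks are singles**.

Let $b<e$ be consecutive elements of $Z$ in the same half of the index set. By (6), the coefficient of $x^0$ in $S_{be'}$ is
$$B_{be}=\kappa_{be'}C_bC_{e'}+\lambda\kappa_b\Big(\chi_{be}E_{e'b'}-q_b\frac{u_e}{u_b}E_{be}\Big)+\lambda\kappa_e\Big(\chi_{be}E_{eb}-q_e\frac{u_e}{u_b}E_{b'e'}\Big),\tag{19}$$
up to a multiple of $E_{b'e}$ contributed by the singles. Hence $[K,B_{be}]$ vanishes outside row $b'$ and column $e$. By Lemma 3(iii), if two classes contain loops then all loops have order $0$.

Now assume that some index of $Z$ has no loop.

**Step 1: some index without a loop has a neighbour.** Suppose not. Then both ends of every edge have loops, so all loops have order $0$.

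Let $b$ have no loop, and let a consecutive index $e$ have one. If $b<e$, the entry $(e',b)$ of $[K,B_{be}]$ gives $K_{e'e}=0$. If $e<b$, the entry $(b',e)$ of $[K,B_{eb}]$ gives the same. By induction along $Z$, every class has an index without a loop.

Take an edge $\{a,c\}$ and an index $b$ in a third class; for $r=2$ see Appendix A. For $e\in\{a,c\}$ and $d\in\{a',c'\}$, the entry $(e,b)$ of $\Delta_{bd}$ gives
$$X_{ed}\big(f^-_{eb}k_b(y)-f^+_{eb}k_e(y)\big)=Y_{ed}\big(f^-_{bd}k_b(x)+f^+_{db}k_d(x)\big).$$
So $\hat K_{ac}\hat K_{ca}/(H_aH_c)$ is constant. But it is nonzero and vanishes at $x=0$, a contradiction.

**Step 2: $Z$ has two classes.** Let $a$ have no loop and let $c$ be its neighbour, which has one. By Lemma 3(iv), $c$ has no neighbour in a third class. If $a'$ had such a neighbour $e$, the entry $(c,e')$ of $K(x)K(1/x)$ would consist of one nonzero term. With $(*)$ this gives $Z=\{i,j,j',i'\}$, where $i<j\le r$ and $|i|=|j|$. In particular $r\ge3$ and singles exist. By transposition and reversal we may take $c=i$.

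**Step 3: $a'$ and $i'$ are not joined.** Otherwise $K|_Z$ is block triangular. Its diagonal blocks $\{i,a'\}$ and $\{a,i'\}$, together with the singles, form a face with $\omega\ne0$.

Take a single $b$. On these blocks, Lemma 4(iii) shows that $K^{[b]}/(xk_b)$ is finite and invertible at $0$ and $\infty$, with nonzero off-diagonal entries. So $A$ has neither $0$ nor $\infty$ as an eigenvalue on $Z$. Consequently $K^{[b]}_{ii'}/K^{[b]}_{ia'}$ is bounded at both points. By Lemma 3(ii), this ratio is $x^e(\zeta-q_i^2x^2)$ divided by a polynomial of degree at most one, with $e\in\{0,-1\}$. It cannot be bounded at both.

**Step 4: the remaining entries.** Let $D$ be the diagonal part of $K$. Together with the edge $\{i,a\}$ it forms a face. We claim that $D$ plus one loop in $Z$ is never a solution. Otherwise Section 5.1 would make $Z$ bosonic and $D$ a flip of $\mathcal D_1$ or $\mathcal D_1$ itself. A bosonic edge, however, requires $D=\mathcal D_2$, which is not of that form for $r\ge3$.

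The claim has three consequences. The index $a'$ has no loop, and the edge $\{i,a'\}$ is present, since otherwise $D$ plus a loop would be a face. Moreover, $K_{ii'}$ is determined by $D$ and the two edges, since $D$ plus the difference of two choices would be a solution. Each edge is determined by $D$ up to a constant, by (13) and (8).

It remains to locate $i$ and $j$. By Lemma 3(ii), $K_{ii'}$ grows faster than $K_{ij}$ at $\infty$, and vanishes no faster at $0$. We compare this with the growth of $K^{[b]}/k_b=F_A$.

* If $D=\mathcal D_2$, then $i\le\ell<j$. For a single with $\ell<b<j$ we would have $F_A=O(x)$ at $\infty$, a bound already attained by the entry $(i,j)$. So $j=\ell+1$.
* If $D=\mathcal D_3$ with $c\ne\bar c$, then $j=r$. If $D$ is its reversal, then $i=1$, and the previous argument gives $j=2$.
* If $D=\mathcal D_1$ after flips, the presence of both edges forces $D=1$ or $D=\mathrm{diag}(1_r,x^21_r)$, with $K_{ij}\propto G$. In the first case, the entry $(i,j)$ attains the bound at $\infty$ for any single $b<j$, so $(i,j)=(1,2)$. In the second case, a single with $j<b\le r$ would give $xK_{ii'}=O(x)$ at $0$, so $j=r$.

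In each case a matrix equivalent to $\mathcal K_3$ has the same diagonal and the same edges. It is a solution by Section 6, so it equals $K$.

### 5.3 A large block with all loops

Now all $\kappa_a$ are nonzero. If a single $b\le r$ lay between two classes of $Z$, then $K^{[b]}(0)$ would be invertible on the inner classes of $Z$ and zero on the outer ones. It commutes with $K^{[b]}(y)$, so $Z$ would split. Hence the classes of $Z$ form an interval $(\ell,s]$.

The order bound on $F_A$ gives $k_b=O(x^{-1})$ for $b\le\ell$, $k_b=O(1)$ for $s<b<s'$, and $k_b=O(x)$ for $b\ge\ell'$. So the singles do not contribute to (19), and $K$ commutes with every $B_{be}$.

For $e=b+1\le s$ we have $q_bq_e(u_e/u_b)^2=1$. Thus $B_{be}$ and $B_{e'b'}$ are combinations of the same three matrices. They must be proportional. Otherwise a combination of $C_bC_{e'}$ and the last bracket of (19) would commute with $\kappa$. The entry $(e,b')$ would remove the bracket, and then $Z$ would split. Proportionality means that
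$$\Omega=q_a\kappa_a\kappa_{a'}$$
does not depend on $a$.

**The numbers $\sigma_b=\kappa_{be'}$.** If $|b|\ne|e|$, Lemma 3(iii) fixes $\sigma_b^2\ne0$ in terms of $\kappa_b\kappa_e$. On the other classes of $Z$, the matrix $B_{be}$ then acts as $\sigma_b(-1)^{|a|}$, so no edge joins opposite parities among them. By Lemma 3(iii) they all have the same parity. Therefore **at most one class of $Z$ differs in parity from the rest**.

If $|b|=|e|$ and $Z$ has at least three classes, some entry of $K$ connects these two classes with a third. Its row or column gives an eigenvector, with eigenvalue $\sigma_b$, of one of the $2\times2$ blocks of $B_{be}$. Hence
$$\sigma_b^2(\chi_{be}q_b-1)(\chi_{be}q_b^{-1}-1)=-\lambda^2\chi_{be}q_b\frac{u_e}{u_b}\kappa_b\kappa_e,$$
and again $\sigma_b^2$ is fixed.

**The inner end.** Let $s<f<s'$ and $c_f=k_f(0)$. By (6), the coefficient of $x^0$ in $S_{sf}$ is
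$$\lambda\chi_{sf}\,v_f(c_fv_s+\kappa_sv_{s'})^T-\frac\lambda{u_su_f}(q_s\kappa_sv_s+\tilde c_fv_{s'})\,v_{f'}^T,\tag{20}$$
where $\tilde c_f=w_fc_f/q_f+\lambda[f\le r]c_{f'}-\lambda\sum_{f<e<s'}w_ec_e$.

Applying this to $K$ and $K^T$, we find that $q_s\kappa_sv_s+\tilde c_fv_{s'}$ and $c_fv_s+\kappa_{s'}v_{s'}$ are eigenvectors of $K$, with eigenvalues $k_{f'}$ and $k_f$. The span of $v_s,v_{s'}$ is not invariant, so all these vectors are proportional and all $k_f$ are equal. The sum in $\tilde c_f$ then telescopes to give $\tilde c_f=c_f/t_s$. Writing $c_{\rm in}=c_f$, we conclude that $K$ commutes with
$$\Pi=(c_{\rm in}v_s+\kappa_{s'}v_{s'})(c_{\rm in}v_s+\kappa_sv_{s'})^T,\qquad c_{\rm in}^2=t_s\Omega.\tag{21}$$

If $s=r$ is bosonic, the coefficient of $x^0$ in $S_{rr}$ is
$$\kappa_{rr}C_r^2+\lambda(q+q^{-1})(\kappa_rE_{rr'}+\kappa_{r'}E_{r'r}).$$
After subtracting $\kappa_{rr}$ it must have rank one, for the same reason. This gives (21) again.

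If $s=r$ is fermionic, we use instead the operator obtained from $B_{r-1,r}$ by the flip. Its parameter is $\sigma^\flat=\kappa_{r-1,r}$, whose square is fixed whenever that of $\sigma_{r-1}$ is. Reversal gives an operator at the outer end, with parameter $c_{\rm out}$ satisfying $c_{\rm out}^2=\zeta\Omega/t_\ell$, or with the analogue of $\sigma^\flat$.

**Uniqueness.** The $B_{b,b+1}$ and the two end operators determine $K$ up to a scalar. Indeed, the quotient of two such solutions commutes with them. In a strict height gauge, their leading terms at $y=0$ move each index of $Z$ to a cyclic neighbour. Each has at most one entry in every row and column. At an end we obtain a matrix unit, either from $\Pi$ or from the product of the two operators related by the flip. So these leading terms generate all matrices on $Z$. Subtracting a diagonal entry from the quotient and taking the leading coefficient shows that the quotient is scalar on $Z$. The singles are then fixed by (20) and its reversal.

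Use a constant factor and the torus to set $\Omega=t_\ell/\zeta$ and to fix all $\kappa_a$. The torus can still change the signs of the $\sigma_b$ independently. Multiplication by $-1$, compensated by a torus element, changes the signs of both end parameters and nothing else.

If $Z$ has at least three classes, or two of opposite parity, there are therefore at most two solutions up to scalars and the torus. The matrices $\mathcal K_7$ supply two, distinguished by the invariant $c_{\rm in}/c_{\rm out}=c$.

If $Z$ has two classes of the same parity, then $r\ge3$, and after reversal $\ell\ge1$. We may take $c_{\rm out}=1$. The remaining data are $(\sigma_i,c_{\rm in})$ or $(\sigma_i,\sigma^\flat)$. All their values are realized by $\mathcal K_8$ and $\mathcal K_9$ respectively.

### 5.4 Meromorphic solutions

Write a meromorphic solution as $\sum_i\phi_i(x)K^{(i)}(x)$, with rational matrices $K^{(i)}$ and functions $\phi_i$ linearly independent over $\mathbb C(x)$. The products $\phi_i(x)\phi_j(y)$ are independent over $\mathbb C(x,y)$. Since (5) is bilinear, every $\mathbb C(x)$-combination of the $K^{(i)}$ is a solution, and a generic one is invertible.

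If their span had dimension greater than one, there would be invertible rational solutions whose entries have ratios of arbitrarily large degree. These degrees are bounded in our list. So $K$ is a scalar multiple of a rational solution.

## 6 Verification of the solutions

### 6.1 Solutions $\mathcal K_1,\mathcal K_2,\mathcal K_4,\mathcal K_5$

**Lemma 5.** *Let $K$ be a Laurent polynomial, possibly singular, that satisfies unitarity and (9) and is scalar at $x=\pm1$. Suppose that in some height gauge its exponents lie in an interval $[e,e+2]$, and let $K_0$ be the coefficient of $x^e$. Then $K$ solves (5) if and only if $K_0\otimes1$ commutes with $\check R_0(K_0\otimes1)\check R_0$.*

*Proof.* The residue of $\Delta$ at $xy=1$ vanishes by unitarity, and the one at $x=y$ vanishes identically. The residue at $xy=\zeta$ vanishes by crossing for $K$ and $K^T$, both of which follow from (9). At $x=\zeta y$, crossing and unitarity show that $Y_1\check R(xy)X_1u$ and $u^TX_1\check R(xy)Y_1$ are equal multiples of $u$ and $u^T$. So this residue vanishes too. For $\zeta=1$ the coinciding residues simply add.

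Thus $\Delta$ is a Laurent polynomial, and it vanishes at $x=\pm1$ and $y=\pm1$. In the given gauge it is therefore $(xy)^e(1-x^2)(1-y^2)$ times a constant matrix. Letting $x\to0$ and then $y\to0$ identifies this matrix with the commutator. ∎

The four families are scalar at $\pm1$. They satisfy unitarity and (9), since these are the conditions solved in Section 5.1. For $\mathcal K_5$, note that $t_at_{r-a}=\zeta$ for $a\le\ell$. This gives (18), and also the second jump $(-t_{r-\ell}G/c,-dxG)$.

**Triangular families.** For $\mathcal K_1$ take $h_a=\frac14$ for $a\le r$, or $h=0$ if $\alpha=0$. For $\mathcal K_2$ take $h_a=\frac12$ for $a\le\ell$ and $h_a=0$ for $\ell<a\le r$. The diagonal does not contribute to $K_0$. By Lemma 5 it suffices to check (7) for the off-diagonal part alone.

Components within one edge hold by the equations in the proof of Lemma 3. Consider components involving two different loops or edges. If one of them occupies tensor positions $1,4$, the component holds because $K$ is even. If it occupies positions $1,3$, the component is Lemma 4(i). If it occupies positions $1,2$, the component $(efkl)$ is
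$$\big(\chi_{ef}g^+_{ke}\hat X_{fe}+f^-_{ef}g^+_{kf}\hat X_{ef}\big)\hat Y_{kl}=\hat Y_{ef}\big(\chi_{kl}g^+_{lf}\hat X_{lk}+f^-_{kl}g^+_{kf}\hat X_{kl}\big).$$

For $\mathcal K_1$ all the factors $g^+$ are equal. Each bracket is then $g^+\,(q+\lambda x/(y-x))$ times $\hat X_{ef}$ or $\hat X_{kl}$, and the equation holds. For $\mathcal K_2$, if $(e,f)$ and $(k,l)$ are ordered alike, then $g^+_{ke}=g^+_{lf}$ and the two sides agree term by term. If they are ordered oppositely, these factors differ by $xy/\zeta=\varrho(x)\varrho(y)$, and the two sides again agree term by term. Empty sums give $\mathcal D_1$ and $\mathcal D_2$.

**The family $\mathcal K_4$.** Give height $\frac12$ to $a\le\ell$, height $0$ to $s<a\le r$, and distinct intermediate heights to the remaining orbits. Between different groups $\check R_0$ is the graded permutation, so there is nothing to check.

On each group of singles $K_0$ is scalar, except in the two modified cases. There $K_0$ is diagonal and $\check R_0$ is a weighted permutation, which suffices. On a block $\{a,a'\}$ use $C_aC_{a'}=1$.

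On a double orbit $V_+\oplus V_-$, the relation on $V_\pm\otimes V_\pm$ is the leading term of the one-edge equations. Multiplying it on the left by $K_0\otimes1$ and using $K_0^2=1$ gives the relation on $V_\mp\otimes V_\pm$.

**The family $\mathcal K_5$.** Give height $\frac14$ to the singles $a\le r$, and otherwise take distinct heights in $(0,\frac12)$ with $h_a+h_{r+1-a}=\frac12$. The entries of $\check R_0(K_0\otimes1)\check R_0$ in the second space are of two kinds. Some are multiples of $C_bC_d$ with $\{b,d\}$ a block. The others preserve each group of singles and are scalar elsewhere. Both kinds commute with $K$.

### 6.2 Solutions $\mathcal K_6,\dots,\mathcal K_9$

**Lemma 6.** *Let $J\ge4$ be even. Suppose the heights lie in $\frac1J\mathbb Z$ and take every such value modulo $1$. Use $x^{1/J}$ as the variable, and normalize $K$ to start at order zero. If $K_0$ is invertible and (5) holds at orders $0$ and $1$ in $x$, then (5) holds.*

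*Proof.* Write $\check R=\check R_0+x\check R_1+\cdots$ and $\Theta=\check R_0^{-1}\check R_1$. Let $V_j$ be the span of the $v_a$ with $Jh_a\equiv j \pmod J$. For $v_d\in V_j$ and $v_e\in V_{j-1}$, formula (3) gives
$$\Theta_{ed}=\pm\lambda E_{de}+\vartheta\,v_{d'}^T,\qquad\vartheta\in V_{1-j}.$$
Hence $\Theta_{df}\Theta_{ed}=\pm\lambda^2E_{fe}$ for $v_f\in V_{j+1}$. It follows that only scalars commute with all $\Theta_{ed}$.

Put $T=\check R_{23}(zx)S_{12}(z;y)\check R_{23}(z/x)=T_0+zT_1+\cdots$. By the Yang–Baxter equation and the hypothesis, each of the two terms of $\Delta(x,y)$ intertwines $T(x,y)$ with $T(1/x,1/y)$ modulo $z^2$. Their quotient $\Phi_{12}$ therefore commutes with
$$T_0^{-1}T_1=x^{-1}\Theta_{23}+\check R_{0,23}^{-1}(S_0^{-1}S_1)_{12}\check R_{0,23}+O(x),$$
where $S(z;y)=S_0+zS_1+\cdots$.

Suppose $\Phi=1+x^k\phi+x^{k+1}\phi'+\cdots$ with $\phi\ne0$. The lowest order shows that $\phi$ commutes with $\Theta_{23}$, so it acts in the first space only. At the next order take the entry $(e,d)$ in the third space and $(b,b)$ in the second, with $v_b$ outside $V_{\pm j}$ and $V_{\pm(j-1)}$. The term with $\phi'$ drops out, and we find that $\phi$ commutes with $(S_0^{-1}S_1)_{ed}=y^{-1}\Theta_{ed}+O(1)$. So $\phi$ is scalar. But $\det\Phi=1$, so $\phi=0$, a contradiction. ∎

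**The family $\mathcal K_6$.** By continuity we may take generic parameters. Use $h_1=\frac12$, $h_r=0$, and height $\frac14$ in between. Order zero holds as for $\mathcal K_5$. Order one concerns $\Delta_{bf}$ and $\Delta_{fb}$, with $f$ a single and $b$ in the double orbit.

The matrix is unitary. It satisfies (9) with the Type I function $\rho$ for $p=q$: the edges and jumps are multiples of $(P_1,qP_2)G$, and both end functions $H$ are multiples of $G$.

By (6), $\Delta_{bf}$ and $\Delta_{f'b'}$ are supported on row $f$ and column $f'$. Row $f$ of the first and column $f'$ of the second are equations (13), which hold by the converse to Lemma 4(iii). Next, (4), the Yang–Baxter equation and crossing for $K$ give
$$\check R_{23}(x^2/\zeta)S_{12}(x;y)\,u_{23}=\rho\,S_{12}(\zeta/x;y)\,u_{23}.$$
So corresponding entries of $\Delta_{bf}$ and $\Delta_{f'b'}$ form crossing pairs, up to constant factors. If one member of such a pair vanishes, so does the other. Hence both matrices vanish, and Lemma 6 applies.

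**The matrices (17).** We may assume $\ell\ge1$ and $s<r$. To see this, add $k$ outer and $k'$ inner bosonic classes as singles. Every component of $\Delta$ on the original indices is a Laurent polynomial in $q^k$ and $q^{k'}$, because the sum in (6) telescopes. If it vanishes for all $k,k'\ge1$, it vanishes for $k=k'=0$.

Take equally spaced heights, from $\frac12$ on the outer singles to $0$ on the inner ones, and apply Lemma 6 to $K/x$. Then $\kappa=A|_Z$. The matrix $K_0$ is antidiagonal on $Z$ and scalar on each group of singles, so order zero holds.

Order one consists of the relations with (19), with (20), with the reversal of (20), and with their transposes. Since $A$ is symmetric, they follow from
$$[A,B_{b,b+1}]=0,\qquad A(cv_s+\kappa_sv_{s'})=c\,(cv_s+\kappa_sv_{s'}),\qquad q_a\kappa_a^2=\frac{c^2}{t_s}=\frac{t_\ell}\zeta.\tag{22}$$
The eigenvector condition at the outer end is automatic. Indeed, for $i=\ell+1$ we have $Av_{i'}=\kappa_iv_i$, so $K(y)(v_{i'}+y\kappa_iv_i)=y(yv_{i'}+\kappa_iv_i)$.

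For $\mathcal K_7$ we have $\kappa_a=\theta_a\xi_a\xi_{a'}$, and the last two conditions of (22) follow from the definitions of $\xi_a$ and $\gamma$. For the first, put $e=b+1$ and
$$z=\xi_ev_b-\xi_bv_e,\qquad\bar z=\xi_{b'}v_{e'}-\xi_{e'}v_{b'}.$$
The definitions give $\kappa_b=-\chi_{be}q_e(u_e/u_b)\kappa_e$. By the parity assumption, $C_bC_{e'}$ equals $\epsilon\chi_{be}$ on the other classes of $Z$. Using $q_a^{-1}-\epsilon=-\lambda\theta_a$, we obtain on $Z$
$$\begin{gathered}B_{be}=\epsilon\chi_{be}\xi_b\xi_{e'}-\lambda\chi_{be}\Big(\frac{\kappa_e}{\xi_b\xi_e}zz^T+\frac{\kappa_b}{\xi_{b'}\xi_{e'}}\bar z\bar z^T\Big),\\Az=\gamma z-\kappa_b\frac{\xi_e}{\xi_{e'}}\bar z,\qquad A\bar z=-\kappa_e\frac{\xi_{b'}}{\xi_b}z.\end{gathered}$$
So $AB_{be}$ is symmetric, which means that $A$ and $B_{be}$ commute.

For $\mathcal K_8$ and $\mathcal K_9$, the matrix $B_{ij}$ acts on both halves of $Z$ as $\chi_{ij}(\lambda W+\sigma/q_i)$, so it commutes with $A$. For $\mathcal K_8$, the eigenvector condition follows from $W(0,1)^T=\varkappa(1,0)^T$. For $\mathcal K_9$ we add no singles and take $h_r=0$, $h_{r-1}=\frac14$. The inner condition is then commutation with the flipped $B_{ij}$. It holds because the flip merely exchanges $\sigma$ and $\tau\varkappa$.

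### 6.3 Solution $\mathcal K_3$

First let $i=j-1$. In $\mathcal K_8$, we have on $Z$
$$K=1+g\,(1-xW^2/c)^{-1}\begin{pmatrix}1&-xW\\-xW&1+xc-xW^2/c\end{pmatrix},\qquad g=\frac{x^2-1}{1+cx}.$$
Conjugate by the torus element that scales $v_i$ by $\sigma$, and let $\sigma\to\infty$. The diagonal tends to a multiple of $\mathcal D_2$ with $\ell=i$. The other nonzero limits are
$$K_{ij}=-\varkappa g,\quad K_{ij'}=cg,\quad K_{ji'}=\iota\varkappa^2xg,\quad K_{j'i'}=-\iota\varkappa cxg,\quad K_{ii'}=\iota\varkappa(c-\varkappa^2x)g.$$
This is $\mathcal K_3$ with $\mu=-\varkappa$ and $\nu=c$. The torus and continuity give all $\mu,\nu$.

In $\mathcal K_9$, the matrix $A$ is a tensor product of two $2\times2$ matrices, and the torus acts on the two factors independently. Diagonalize both and let $\sigma,\tau\to\infty$ with fixed ratio. The eigenvalues of $A$ tend to $\infty$, $-\tau\varkappa^2/\sigma$, $-\sigma/\tau$ and $0$, which gives $\mathcal D_3$. After torus rescaling, each diagonalizing factor can be made to tend to any upper or lower unipotent matrix. This gives $\mathcal K_3$ for $\mathcal D_3$, including the transposed variant.

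Now let $i\le\ell$ be arbitrary. We may assume $|\ell|=|j|$. Otherwise insert after $\ell$ two classes of opposite parities, the second having parity $|j|$. This changes neither $\zeta$, nor $t_\ell$, nor the old $w_a$, and the contributions of the two classes to the sum in (6) cancel. The same insertion shows that $\mathcal D_3$ is always a solution.

The tensor $\hat K$ has the form
$$\hat K=\hat D+v_i\otimes a+b\otimes v_i+h\,v_i\otimes v_i,$$
where $a,b\in\mathrm{span}(v_j,v_{j'})$ and the scalar $h$ do not depend on $i$. Consider the quantum general linear superalgebra attached to the indices $1,\dots,\ell$. It commutes with $\check R$, and $\hat D,v_j,v_{j'}$ are invariants.

The part of (7) of degree $k$ in $v_i$ is therefore the value of a module map on $v_i^{\otimes k}$, up to Koszul signs that depend only on $|i|$. It vanishes for $i=\ell$. All $v_i^{\otimes k}$ with $|i|=|\ell|$ lie in the same $q$-symmetric or $q$-exterior power, which is irreducible because $q$ is not a root of unity. So it vanishes for every such $i$. This completes the proof of the theorem. ∎

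## 7 Concluding remarks

The invertible reflection matrices of the $U_q[spo(2n|2m)]$ vertex model form, up to equivalence, the families $\mathcal D_1,\mathcal D_2,\mathcal D_3$ and $\mathcal K_1,\dots,\mathcal K_9$. The families $\mathcal K_5$ and $\mathcal K_6$ need the first and last classes to have the same parity, so they do not occur in the grading of [3]. The proof includes the case $m=n+1$, where $\zeta=1$ and the two poles of the $R$-matrix coincide.

We have not treated roots of unity, singular solutions, or matrices with Grassmann or operator entries. The models $U_q[osp(2m+1|2n)^{(1)}]$ and $U_q[sl(r|2m)^{(2)}]$ have $R$-matrices of a similar form, and the same method may apply to them.

## Appendix A: The $U_q[spo(2|2)]$ case

Here $r=2$ and $\zeta=q^2$. The two classes have opposite parities, so there are no double orbits. Two arguments above used a third class.

**Diagonal solutions.** By reversal let the class $2$ be fermionic, so that $t_1=-1/q$. Lemma 4(ii) gives
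$$k_1=1,\qquad k_2=F_c,\qquad k_3=F_{\bar c},\qquad k_4=F_cF_{\bar d}=F_{\bar c}F_d.$$
If $k_4=x^2$ or $k_2=k_3$, the order two or order zero argument of Section 3 applies. Otherwise $k_4=F_cF_{\bar c}$, because a product $F_cF_d\ne x^2$ determines the set $\{c,d\}$. If $c=\infty$, this is $\mathcal D_1$. If not, the jump has ratio $qF_{\bar c}$. For finite $\bar c$, equation (10) then forces $q^4=1$. Hence $\bar c=\infty$, and the solution is a flip of $\mathcal D_1$.

**Step 1 of Section 5.2.** In the triangular situation considered there, unitarity gives $K_{ed}(x)/K_{ed}(1/x)=-k_e(x)/k_d(1/x)$. So $\hat K_{ac}\hat K_{ca}/(H_aH_c)$ is invariant under $x\to1/x$. By Lemma 3(iii) it is a multiple of $x/(\zeta+\lambda\eta x-x^2)$. Invariance would require $\zeta=-1$, which is excluded.

**A complete solution.** No solution without zero entries was found for this model in [3]. In the grading of [3], take $\mathcal K_7$ with $\epsilon=c=1$, so that
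$$\xi_1^2=\frac{q-1}{q^2},\qquad\xi_2^2=\frac{q+1}{q^2},\qquad\gamma=1-\frac1q.$$
The eigenvalues of $A$ are $1,1,q^{-1},-q^{-1}$. Since $-1$ is not among them, $K=x(x+A)(1+xA)^{-1}$ satisfies $K(1)=1$. It is thus a regular solution with sixteen nonzero entries.
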